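\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\R^d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Schr\"odinger equations beyond the Sj\"ostrand class]{Schr\"odinger equations on modulation spaces beyond the Sj\"ostrand class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
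We determine how rough a potential can be if the Schr\"odinger propagator is to remain bounded on the modulation spaces $M^p$. For general time-dependent Hamiltonians we lower by four derivatives the regularity required by Cordero, Nicola and Rodino, and we show that no further reduction is possible. For time-independent potentials one can go well beyond the Sj\"ostrand class: among solid modulation spaces of potentials, the necessary and sufficient condition is uniform summability over the spheres through the origin of frequency space. The critical H\"older exponent for $M^p$, $p\ne2$, is $(d-1)|1/p-1/2|$, and the endpoint is admissible only for $d=1$. Dirac combs on the line and Coulomb potentials are allowed, also in the presence of a potential of quadratic growth.
\end{abstract}

\maketitle

\section{Introduction}
For bounded times, the group $e^{it\Delta}$ moves a wave packet without destroying its localization in phase space. For this reason it preserves the modulation spaces \cite{BGOR}, although it preserves no Lebesgue space other than $L^2$. To define these spaces, fix a real radial $g\in\cS(\rd)$, with $\widehat g$ supported in the unit ball and $\|g\|_{L^2}^2=(2\pi)^{-d}$. For $z=(x,\xi)$ put
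\[
\pi(z)g(y)=e^{i\xi\cdot(y-x)}g(y-x),\qquad V_gf(z)=\br{f,\pi(z)g}.
\]
Then $M^{p,q}$ is normed by $\|V_gf\|_{L^q_\xi L^p_x}$. We write $M^p=M^{p,p}$, and $\cM^{p,q}$, $\cM^p$ for the closures of $\cS$.

Boundedness on $M^p$ persists for smooth real Hamiltonians whose derivatives of order at least two are bounded \cite{Tataru,KKI}; see \cite{FW} for a recent magnetic version. One can also add a perturbation in the Sj\"ostrand class $M^{\infty,1}$ \cite{CGNR,CN}. The work closest to ours is that of Cordero, Nicola and Rodino \cite{CNR}. They proved wellposedness in $\cM^p$ for Weyl symbols $a_2+a_1+a_0$, with $a_2,a_1$ real, when $\partial^\alpha a_j\in M^{\infty,1}$ for $j\le|\alpha|\le2j$, with narrowly continuous dependence on time. For potentials they need only $|\alpha|=j$. For unimodular Fourier multipliers, Nicola, Primo and Tabacco \cite{NPT} replaced $M^{\infty,1}$ by the amalgam space $W(\mathcal FL^1,L^\infty)$, and Guo and Zhao \cite{GZ} treated Fourier integral operators under related conditions. In these results the rough part of the Hamiltonian acts boundedly on the space of the data. We shall see that this is unnecessary for time-independent potentials, and we find the condition that replaces it.

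We first describe the results for the model equation
\begin{equation}\label{model}
D_tu-\Delta u+Wu=0,\qquad D_t=-i\partial_t .
\end{equation}
Call a Banach space $Y$ of sequences on $\Z^d$ \emph{admissible} if it is solid, contains the finitely supported sequences, is invariant under $k\mapsto-k$, and translation by $l$ has norm $O(\br l^{K_0})$ on it for some $K_0$. The associated modulation space $M(Y)$ is normed by $\|H(W)\|_Y$, where
\[
H_k(W)=\sup\{|V_gW(x,\omega)|:\ x\in\rd,\ \omega-k\in[-\tfrac12,\tfrac12]^d\}.
\]
Thus $M(\ell^1)=M^{\infty,1}$.

Our negative results hold in a strong form. A real smooth potential $W(t,x)$ is called \emph{$p$-bad} if every strongly continuous unitary family $U(t)$ on $L^2$, such that $U(0)=I$ and $U(t)f$ solves \eqref{model} in $\mathcal D'$ for all $f\in L^2$, is unbounded on $M^p$ at \emph{every} $t\ne0$. If $W$ is time-independent, this applies to $e^{-itH}$ for every self-adjoint extension $H$ of $(-\Delta+W)|_{C_0^\infty}$.

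\begin{theorem}\label{T1}
Let $Y$ be admissible.

{\rm(i)} Suppose that, uniformly over all spheres $\Sigma\subset\rd$ through the origin,
\begin{equation}\label{ewald}
\sum_{\dist(k,\Sigma)\le\sqrt d}|h_k|\le C\|h\|_Y,\qquad h\in Y.
\end{equation}
Then for every time-independent $W\in M(Y)$, real or complex, \eqref{model} is wellposed in $M^1$ and its propagator is bounded on $\cM^p$ for all $1\le p\le\infty$. If \eqref{ewald} fails, $M(Y)$ contains a $1$-bad potential.

{\rm(ii)} If $Y\hookrightarrow\ell^1$, the same positive conclusion holds for $W\in L^1([0,T],M(Y))$. Otherwise $C_b(\R,M(Y))$ contains a $1$-bad potential.
\end{theorem}

So the Sj\"ostrand class is the largest possible $M(Y)$ for time-dependent potentials, but not for time-independent ones. For example, with $v_r(\omega)=\br\omega^r$, the space $M^{\infty,q}_{1\otimes v_r}=M(\ell^q_{v_r})$ satisfies \eqref{ewald} exactly when
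\begin{equation}\label{range}
r>(d-1)/q'\qquad\text{or}\qquad r=(d-1)/q'=0 .
\end{equation}
On the line, $M^{\infty,1}$ is replaced by the whole of $M^\infty$, which contains all bounded functions and the Dirac comb.

In the H\"older--Zygmund scale $C^r_*=B^r_{\infty,\infty}$ we settle the problem for each $p\ne2$ separately. Put $\theta_p=|1/p-1/2|$.

\begin{theorem}\label{T2}
Let $1\le p\le\infty$, $p\ne2$. The propagator of \eqref{model} is bounded on $\cM^p$ for every time-independent $W\in C^r_*$ if
\[
r>(d-1)\theta_p\quad(d\ge2),\qquad\qquad r\ge0\quad(d=1),
\]
and for every $W\in C_b(\R,C^r_*)$ if $r>d\theta_p$. For all other $r$, the respective class contains a $p$-bad potential.
\end{theorem}

The positive results in \eqref{range} and Theorem \ref{T2} survive the addition of a time-independent potential of quadratic growth and of time-dependent lower order terms. We can also allow the singularities $|x|^{-\gamma}$, $0<\gamma<2\le d$. For general symbols, Theorem \ref{T3} weakens the hypothesis of the main theorem of \cite{CNR} by four derivatives, which is optimal.

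Theorem \ref{T3} is the elementary part of the paper. It follows by truncating the symbol in frequency, a familiar device for rough coefficients \cite{Smith}, and then arguing by perturbation as in \cite{CGNR,CN}. The main work concerns time-independent potentials. A wave of frequency $\xi$ is scattered resonantly only by the frequencies $\omega$ of $W$ with $|\xi+\omega|=|\xi|$. These form the Ewald sphere of diffraction theory \cite{AM}. We transport Gabor atoms along the classical flow, as in \cite{Tataru,CNR}, and add to each atom a small correction that removes all the nonresonant scattering. This is in the spirit of normal forms \cite{Shatah} and of Bourgain's decomposition according to the distance from the characteristic paraboloid \cite{Bourgain}.

Section 2 contains the general statements and Section 3 some preliminary estimates. The corrected atoms are constructed in Section 4 and used in Section 5. Section 6 gives the counterexamples and completes the proofs of Theorems \ref{T1} and \ref{T2}. Section 7 records a nonlinear consequence.

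\section{Notation and statement of the results}

\subsection{Weyl quantization}
We set
\[
a^wf(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi ,
\]
so that $a^w\pi(z)=\pi(z)\,a(z+\cdot)^w$. We also write $q_\xi(\omega)=|\xi+\omega|^2-|\xi|^2$.

\subsection{Modulation spaces}
We refer to \cite{G} for the basic theory. A weight $m>0$ is \emph{moderate} if $m(z+z')\le C\br{z'}^Km(z)$ for some $C,K$. The norm of $M^{p,q}_m$ is $\|mV_gf\|_{L^q_\xi L^p_x}$. A change of Schwartz window gives an equivalent norm, with constants that depend on $m$ only through $C,K$. We have
\begin{equation}\label{inv}
f=\int V_gf(z)\,\pi(z)g\,dz .
\end{equation}
The space $M^1$ is an algebra under pointwise multiplication, with dual $M^\infty$. Hence each $W\in M^\infty$ defines a bounded multiplication operator $M^1\to M^\infty$.

Let $v$ be an even continuous submultiplicative weight of polynomial growth. By $\cM_v$ we denote the weights $m$ such that $m(z+z')\lesssim v(z')m(z)$, and $m(z)\asymp m(z')$ whenever $\br z\asymp\br{z'}$. This includes the class used in \cite{CNR}. We use the theorem of Sj\"ostrand and Gr\"ochenig \cite{Sj,G2} in the form
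\begin{equation}\label{sj}
\|b^w\|_{\cM^{p,q}_m\to\cM^{p,q}_m}\lesssim\|b\|_{M^{\infty,1}_{1\otimes v}(\R^{2d})},\qquad m\in\cM_v,\quad 1\le p,q\le\infty .
\end{equation}

Fix $T>0$. For every time-dependent symbol or potential $b(t)$ we assume that $t\mapsto\br{b(t),\varphi}$ is integrable on $[0,T]$ for each $\varphi\in\cS$. We write $b\in L^1X$ if in addition $\int_0^T\|b(t)\|_X\,dt<\infty$. Equations are understood in integrated form in $\cS'$. An equation is \emph{wellposed in $X$} if, for each $s\in[0,T]$ and $f\in X$, it has a unique solution $u(t)=S(t,s)f$ in $C([0,T],X)$ with $u(s)=f$, and $S(t,s)$ is uniformly bounded on $X$. The law $S(t,s)S(s,s')=S(t,s')$ then makes $S$ jointly strongly continuous.

\subsection{Statement of the results}

\begin{theorem}\label{T3}
Let $m\in\cM_v$, and suppose that
\[
\partial^\alpha_{x,\xi}\re a\in L^1M^{\infty,1}_{1\otimes(v/v_2)}\quad(|\alpha|=2),\qquad \im a\in L^1M^{\infty,1}_{1\otimes v}.
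\]
Then $D_tu+a^w(t)u=0$ is wellposed in $\cM^p_m$, $1\le p\le\infty$. If also $\nabla_x\re a\in L^1M^{\infty,1}_{1\otimes v_{-1}}$, it is wellposed in $\cM^{p,q}_m$, $1\le p,q\le\infty$.
\end{theorem}

For comparison, \cite[Theorem 2.2]{CNR} requires the Hessian of $a_2$ to lie in $M^{\infty,1}_{1\otimes(vv_2)}$. Remark \ref{sharpA} shows that $v/v_2$ cannot be replaced by $v/v_{2+\eps}$.

\begin{definition}
A distribution $W\in\cS'(\rd)$ belongs to $\cE$ if, for some integer $K\ge1$,
\begin{equation}\label{defE}
\sup_{x,\xi}\int\br{|\omega+\xi|-|\xi|}^{-2K}|V_gW(x,\omega)|\,d\omega<\infty .
\end{equation}
It belongs to $\cE_\beta$, $0\le\beta<1$, if
\[
\|W\|_{\cE_\beta}:=\sup_{x,\xi\in\rd,\ \rho\ge0}\Big(1+\frac{\rho}{\br x}\Big)^{-\beta}\int_{\rho\le|\omega+\xi|\le\rho+1}|V_gW(x,\omega)|\,d\omega<\infty .
\]
\end{definition}

These classes are invariant under complex conjugation. They are contained in $M^\infty$, because the integrals of $|V_gW(x,\cdot)|$ over unit balls are bounded and $|V_gW|\le|V_gW|*|V_gg|$. Clearly $W(\mathcal FL^1,L^\infty)\subset\cE_0\subset\cE$, and $\cE_0=M^\infty$ when $d=1$.

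Consider now
\begin{equation}\label{L}
L=D_t-\Delta+V_2(x)+V_1(t,x)+V_0(t,x)+W,
\end{equation}
where $V_2,V_1$ are real and
\begin{equation}\label{V}
\partial_x^\alpha V_j\in L^1M^{\infty,1}_{1\otimes v_{-j}}(\rd),\qquad|\alpha|=j,\quad j=0,1,2 .
\end{equation}
The following is our main positive result.

\begin{theorem}\label{T4}
Assume \eqref{V}, and let $W$ be independent of $t$. Suppose that either

{\rm(a)} $W\in\cE_\beta$ for some $0\le\beta<1$, or

{\rm(b)} $W\in\cE$ and $V_2=0$.

\noindent Then $Lu=0$ is wellposed in $M^1$. Its propagator extends to a bounded, strongly continuous family on $\cM^p$, $1\le p\le\infty$. In case {\rm(a)} the bounds are uniform for $W$ in bounded subsets of $\cE_\beta$.
\end{theorem}

\begin{theorem}\label{T5}
Assume \eqref{V}, and let $1\le p\le\infty$. Suppose that $W\in B^{(d-1)\theta_p}_{\infty,1}$ is independent of $t$, or that $W\in L^1B^{d\theta_p}_{\infty,1}$. Then the $L^2$ propagator of $L$, restricted to $\cS$, extends to a bounded, strongly continuous family on $\cM^p$.
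\end{theorem}

\begin{remark}\label{examples}
A shell of radius $\rho$ and thickness $1$ meets a ball of radius $2^j\ge1$ in a set of measure
\begin{equation}\label{meas}
O\big(\min(2^j,1+\rho)^{d-1}\big).
\end{equation}
By H\"older's inequality, $M^{\infty,q}_{1\otimes v_r}\subset\cE_0$ in the range \eqref{range}.

Next let $0<\gamma<2\le d$. Up to an element of $C_b^\infty$, the potential $|x|^{-\gamma}$ equals a compactly supported $W$ with $|V_gW(x,\omega)|\lesssim\br x^{-1}\br\omega^{\gamma-d}$. Take $\beta\in[0,1)$ with $\beta>\gamma-1$. By \eqref{meas}, the integral over a shell is at most
\[
C\br x^{-1}(1+\rho)^\beta\sum_{j\ge0}2^{j(\gamma-1-\beta)}\lesssim(1+\rho/\br x)^\beta .
\]
Thus $|x|^{-\gamma}\in\cE_\beta$. In view of Remark \ref{form}, the unitary groups of the hydrogen atom and of the Kronig--Penney model are bounded on every $\cM^p$.
\end{remark}

We do not claim Theorem \ref{T4} for time-dependent $V_2$, for the fractional Laplacian, or on weighted or mixed-norm spaces. Also, the necessity in Theorem \ref{T1} concerns $p=1$, and hence boundedness for all $p$ at once. We do not characterize the spaces $Y$ that work for a single $p\in(1,2)$.

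\section{Preliminary estimates}

\begin{lemma}\label{mult}
Let $m$ and $m_1$ be moderate weights on $\R^{2n}$ and $\R^n$, and let $|\partial^\alpha b|\le C_\alpha m_1$ for all $\alpha$. Then
\[
\|bf\|_{M^{p,q}_m}\lesssim\|f\|_{M^{p,q}_{m\,(m_1\otimes1)}},\qquad
\|b(D)f\|_{M^{p,q}_m}\lesssim\|f\|_{M^{p,q}_{m\,(1\otimes m_1)}} .
\]
The constants depend only on the $C_\alpha$ and on the moderateness constants.
\end{lemma}

\begin{proof}
We have $b\,\pi(x,\xi)g=m_1(x)\pi(x,\xi)g_x$, with $g_x$ in a bounded subset of $\cS$. By \eqref{inv}, $|V_g(bf)|\lesssim v_{-M}*((m_1\otimes1)|V_gf|)$ for every $M$, and Young's inequality applies. The proof for $b(D)$ is the same.
\end{proof}

Fix a real even $\phi\in C_0^\infty$ equal to $1$ near $0$, and write $b^\flat=\phi(D)b$. We have $b-b^\flat=(1-\phi(D))|D|^{-2}(-\Delta b)$ and $M^{\infty,1}\subset L^\infty$. Therefore Lemma \ref{mult} gives
\begin{equation}\label{split}
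\|\partial^\alpha b^\flat\|_{L^\infty}\le C_\alpha\|b\|_{M^{\infty,1}_{1\otimes v_{-2}}},\qquad
\|b-b^\flat\|_{M^{\infty,1}_{1\otimes v}}\lesssim\|\Delta b\|_{M^{\infty,1}_{1\otimes(v/v_2)}} .
\end{equation}

We shall also work on $\R^{1+d}$, with variables $(\sigma,y)$ and dual variables $(\tau,\omega)$. There we use the window $g_0\otimes g$, where $g_0$ is the window in dimension one, and we abbreviate $\|F\|_m=\|F\|_{M^1_m(\R^{1+d})}$. By \eqref{inv}, $F\in M^1(\R^{1+d})$ is a continuous function of $\sigma$ with values in $M^1(\rd)$, and for $a,b\ge0$
\begin{equation}\label{trace}
\br\sigma^a\|F(\sigma,\cdot)\|_{M^1_{v_b\otimes1}}\lesssim\|F\|_{\br\sigma^a\br y^b}.
\end{equation}
The Fourier transform of a product is a convolution, so
\begin{equation}\label{prod0}
|V_{g^2}(Wf)(x,\cdot)|\lesssim|V_gW(x,\cdot)|*|V_gf(x,\cdot)| .
\end{equation}
In the same way, for $W=W(y)$,
\begin{equation}\label{prod}
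\|WF\|_m\lesssim\int|V_{g_0\otimes g}F(\sigma,y,\tau,\omega')|\int|V_gW(y,\omega-\omega')|\,m(\sigma,y,\tau,\omega)\,d\omega\;d\sigma\,dy\,d\tau\,d\omega' .
\end{equation}

The next result is the parametrix construction of \cite{Tataru,CNR}. We repeat it because our coefficients are only integrable in time.

\begin{proposition}\label{smooth}
Let $a$ be real and let $\kappa\in L^1[0,T]$. Suppose that $|a(t,0)|+|\nabla a(t,0)|\le\kappa(t)$, and $|\partial^\alpha a(t,z)|\le C_\alpha\kappa(t)$ for $|\alpha|\ge2$. Then $(D_t+a^w)u=0$ is wellposed in $\cM^p_m$, $m\in\cM_v$. If $|\nabla_xa|\lesssim\kappa(t)$, it is wellposed in $\cM^{p,q}_m$. The propagator $S_0$ is unitary on $L^2$ and preserves $\cS$, and Duhamel's formula holds for forcing terms integrable in time.
\end{proposition}

\begin{proof}
Let $z^t=(x^t,\xi^t)$ be the Hamiltonian trajectory with $z^s=z$. By Gronwall's inequality, $z\mapsto z^t$ is uniformly bi-Lipschitz and $\br{z^t}\asymp\br z$. Put $u_z=e^{i\psi}\pi(z^t)g$, where $\dot\psi=\xi^t\cdot\dot x^t-a(t,z^t)$ and $\psi(s)=0$. Then $(D_t+a^w)u_z=e^{i\psi}\pi(z^t)b^wg$, with
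\[
b(z')=a(t,z^t+z')-a(t,z^t)-\nabla a(t,z^t)\cdot z' .
\]
As $|\partial^\alpha b|\lesssim\kappa(t)\br{z'}^2$, every Schwartz seminorm of $b^wg$ is $O(\kappa(t))$.

Set $\tilde S(t,s)f=\int V_gf(z)u_z(t)\,dz$ and $\tilde K=(D_t+a^w)\tilde S$. The kernels that carry $V_gf$ to $V_g\tilde Sf$ and $V_g\tilde Kf$ are $O(\br{z'-z^t}^{-M})$ and $O(\kappa(t)\br{z'-z^t}^{-M})$, for all $M$. Schur's test gives $\|\tilde S\|\lesssim1$ and $\|\tilde K(t,s)\|\lesssim\kappa(t)$ on $\cM^p_m$. If $|\nabla_xa|\lesssim\kappa$, then $\xi^t-\xi$ is bounded, so we can extract a factor $\br{\xi'-\xi}^{-M/2}$ from the kernels. Schur's test in $x,x'$ and Young's inequality in $\xi$ then give the same bounds on $\cM^{p,q}_m$.

The Volterra equation $F(t)=-\tilde K(t,s)f-i\int_s^t\tilde K(t,t')F(t')\,dt'$ is solved in $L^1$ by iteration, the $n$-th term being at most $(C\|\kappa\|_{L^1})^n\|f\|/n!$. Then
\[
S_0(t,s)f=\tilde S(t,s)f+i\int_s^t\tilde S(t,t')F(t')\,dt'
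\]
is a solution. The operators $S_0$ preserve $\cS=\bigcap_rM^1_{v_r}$. For Schwartz data, the equation shows that the solution is absolutely continuous in each $M^1_{v_r}$. Continuity for general data follows by density. Finally, if $(D_t+a^w)u=F$ and $\varphi\in\cS$, then
\begin{equation}\label{pair}
D_t\br{u(t),S_0(t,s)\varphi}=\br{F(t),S_0(t,s)\varphi}.
\end{equation}
This gives uniqueness, unitarity and Duhamel's formula.
\end{proof}

The last lemma of this section extracts from \eqref{defE} a bound that does not deteriorate with $K$ for thick shells. Let $\Sigma_{\xi,M}=\{\omega:||\omega+\xi|-|\xi||\le M\}$.

\begin{lemma}\label{geom}
Let $W\in\cE$ and $d\nu=|V_gW(x,\omega)|\,d\omega$. Uniformly in $x,\xi$ and $M\ge1$, balls of radius $M$ have $\nu$-measure $O(M)$, and
\[
\nu(\Sigma_{\xi,M})\lesssim M(1+|\xi|/M)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $Q=\Sigma_{\xi,M}\cap\{\rho\le|\omega_i|\le2\rho\}$, where $\rho\ge3M$. We claim that $\nu(Q)\lesssim M$. If $Q\ne\emptyset$, then $M\le|\xi|$, and $|q_\xi|\le3M|\xi|$ on $Q$. For $\omega\in Q$, the function $a\mapsto q_{\xi+ae_i}(\omega)=q_\xi(\omega)+2a\omega_i$ therefore vanishes somewhere in the interval
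\[
|a|\le3M|\xi|/(2\rho)\le|\xi|/2 .
\]
Take a grid of mesh $|\xi|/(8\rho)$ in this interval. It has $O(M)$ points. At one of them $|q_{\xi+ae_i}(\omega)|\le|\xi|/2\le|\xi+ae_i|$, which implies $\omega\in\Sigma_{\xi+ae_i,1}$. The claim follows from \eqref{defE}.

A ball $B(\omega_0,M)$ lies in $\Sigma_{-\omega_0/2,M}$. If $|\omega_0|\ge C_dM$, it is covered by two sets $Q$, so its measure is $O(M)$. Each large dyadic annulus is covered by $O(1)$ such balls, of comparable radius. Summation gives $\nu(B(0,M))\lesssim M$, which disposes of the remaining balls. Finally, $\Sigma_{\xi,M}$ is covered by $[-3M,3M]^d$ and $O(\log(2+|\xi|/M))$ sets $Q$.
\end{proof}

\section{A class of corrected Gabor atoms}

Assume the hypotheses of Theorem \ref{T4}. By \eqref{split} we may replace $V_2,V_1$ by $V_2^\flat,V_1^\flat$, and move the differences into $V_0$. Thus, for some integrable $\kappa\ge1$,
\[
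|\partial^\alpha V_2|\le C_\alpha\ \ (|\alpha|\ge2),\qquad|\partial^\alpha V_1|\le C_\alpha\kappa(t)\ \ (|\alpha|\ge1),
\]
and $|V_1(t,0)|+\|V_0(t)\|_{M^{\infty,1}}\le\kappa(t)$. Extend $V_0,V_1$ by zero outside $[0,T]$. Given $s$ and $z$, let $z^t=(x^t,\xi^t)$ and $\psi$ solve
\[
\dot x^t=2\xi^t,\qquad\dot\xi^t=-\nabla V_2(x^t),\qquad\dot\psi=|\xi^t|^2-V_2(x^t)-V_1(t,x^t),
\]
with $z^s=z$ and $\psi(s)=0$. Put $u_z(t)=e^{i\psi(t)}\pi(z^t)g$. In general $Wu_z(t)\notin M^1$, so $u_z$ is not an approximate solution.

\begin{proposition}\label{atoms}
For every $\eps>0$ there is $\delta>0$ with the following property. For every compact interval $J\subset[0,T]$ with $|J|\le\delta$, every $s\in J$ and every $z$, there is $u\in C(J,M^1)$ such that
\[
\sup_J\|u-u_z\|_{M^1}+\int_J\|Lu\|_{M^1}\,dt\le\eps .
\]
In case {\rm(a)}, $\delta$ is uniform for $W$ in bounded subsets of $\cE_\beta$.
\end{proposition}

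The proof occupies the rest of the section. It involves a large parameter $\Lambda_0$. Implicit constants are independent of $s$ and $z$, and also of $\Lambda_0$ unless we say otherwise.

\subsection{A moving frame}
Fix a time $t_*$, and write $z^{t_*}=(x_*,\xi_*)$ and $W_*=W(x_*+\cdot)$. Let
\[
N\ge\max(1,|\xi_*|),\qquad\ell\ge1/3,\qquad A\ge1,\qquad\Omega=\ell N .
\]
With $\sigma=\Omega(t-t_*)$ and $y=x-x_*$, define
\[
\cG F(t,x)=e^{i\psi(t)+i\xi^t\cdot(x-x^t)}F(\sigma,y).
\]
This map preserves the $M^1(\rd)$ norm at each time. The frame follows the momentum but not the position, so $W_*$ stays independent of time. Direct computation gives
\begin{equation}\label{frame}
L\cG=\cG\big(P(D)+2(\xi^t-\xi_*)\cdot D_y+W_*+\tilde V\big),\qquad P(\tau,\omega)=\Omega\tau+q_{\xi_*}(\omega),
\end{equation}
where
\[
\tilde V=V_2(x)-V_2(x^t)-\nabla V_2(x^t)\cdot(x-x^t)+V_1(t,x)-V_1(t,x^t)+V_0(t,x).
\]
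Similarly, $(L-W)u_z=\tilde Vu_z-e^{i\psi}\pi(z^t)\Delta g$. Hence
\begin{equation}\label{free}
\|(L-W)u_z(t)\|_{M^1}\lesssim\kappa(t).
\end{equation}

We invert $P$ approximately by means of
\[
\mu=\ell(N^2+|\omega|^2)^{1/2},\quad\lambda=(P^2+A^2\mu^2)^{1/2},\quad R=\frac P{\lambda^2},\quad\Pi=\frac{A^2\mu^2}{\lambda^2}=1-PR .
\]
We have $\Omega\le\mu$, and $|\partial^\alpha P|+|\partial^\alpha\mu|\lesssim\mu$ for $|\alpha|\ge1$. It follows that $\mu$, $\lambda$ and $\Pi$ are moderate weights. Using also $\partial_\tau R=\Omega(A^2\mu^2-P^2)/\lambda^4$, we get for all $\alpha$
\begin{equation}\label{symb}
|\partial^\alpha R|\lesssim\frac1\lambda,\qquad|\partial^\alpha\Pi|\lesssim\Pi,\qquad|\partial^\alpha(\ell\omega_iR)|\lesssim\frac1A,\qquad|\partial^\alpha\partial_\tau R|\lesssim\frac\Pi\Omega .
\end{equation}
These bounds and the moderateness constants are uniform in $\xi_*,N,\ell,A$.

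\subsection{Proof of Proposition \ref{atoms} in case (a)}

\emph{Step 1: the time scale.}
Put $\Lambda_1=\max_{|t-s|\le2}(|\xi^t|+|\dot\xi^t|)$ and $\Lambda=\Lambda_0+\Lambda_1$. For $|t-s|\le2$ define
\[
N(t)=|\xi^t|+8\Lambda^{1/3},\qquad\ell(t)=\Big(\frac\Lambda{N(t)}\Big)^{1/2},\qquad\vartheta(t)=\Big(1+\frac{N(t)}{\br{x^t}}\Big)^\beta,
\]
and $\Omega(t)=\ell(t)N(t)$. Then
\begin{equation}\label{param}
1/3\le\ell\le N/20,\qquad\ell\,\Omega=\Lambda,\qquad\Lambda^{2/3}\le\Omega\le3\Lambda .
\end{equation}
We claim that, if $s\in J$ and $|J|$ is small,
\begin{equation}\label{traj}
\int_J\ell\vartheta\,dt\le C(\Lambda_0)\big(|J|^{1/2}+|J|^{1-\beta}\big).
\end{equation}
In the proof of this claim, constants may depend on $\Lambda_0$. We have $|\ddot\xi^t|\lesssim|\xi^t|$ and $|\dot\xi^t|\lesssim\br{x^t}$. Gronwall's inequality gives
\[
|\xi^t|+|\dot\xi^t|\asymp\Lambda_1,\qquad\br{x^t}+|\xi^t|\asymp\br z,\qquad\Lambda_1\lesssim\br z .
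\]
Thus $\ell\lesssim1+(\Lambda_1/|\xi^t|)^{1/2}$, the second term being absent if $\Lambda_1=0$, and $\vartheta\lesssim(\br z/\br{x^t})^\beta$. If $|\xi^t|\ge\br{x^t}$ then $\ell\lesssim1$, and otherwise $\vartheta\lesssim1$. So $\ell\vartheta\lesssim\ell+\vartheta$.

Now let a curve $c$ satisfy $|c|+|\dot c|\gtrsim M$ and $|\ddot c|\lesssim M$ on $J$, and let $t'$ minimize $|c|$ on $J$. Either $|c|\gtrsim M$ on $J$, or $|\dot c(t')|\gtrsim M$. In the second case $2|c(t)|\ge|c(t)-c(t')|\gtrsim M|t-t'|$, if $|J|$ is small. In both cases $\int_J(M/|c|)^a\,dt\lesssim|J|^{1-a}$ for $0\le a<1$. Taking $c=\xi^t$ and $c=(1,x^t)$ proves \eqref{traj}.

\smallskip
\emph{Step 2: a partition of unity.}
Let $t_0=s-3/2$ and $t_{j+1}=t_j+1/\Omega(t_j)$, stopping when $s+3/2$ is passed. Let $I_j=\{|t-t_j|\le5/\Omega(t_j)\}$. On $I_j$ we have $|N(t)-N(t_j)|\le5\ell(t_j)\le N(t_j)/4$ and $|x^t-x^{t_j}|\lesssim1$. Hence $\Omega,\ell,\vartheta$ are comparable on $I_j$ to their values at $t_j$, and the $I_j$ have bounded overlap.

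Let $\eta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set $\eta_j(t)=\eta(\Omega(t_j)(t-t_j))$ and $\chi_j=\eta_{j-1}-\eta_j$ for $j\ge1$. For large $\Lambda_0$ we have $\sum\chi_j=1$ on $[s-1,s+1]$, and $\chi_j$ is supported in $|t-t_j|\le2/\Omega(t_j)$.

Fix $j$. We use the frame at $t_*=t_j$, with $N,\ell,\Omega,\vartheta$ evaluated at $t_j$. As functions of $\sigma$, the quantities $X=x^t-x_*$ and $\Xi=(\xi^t-\xi_*)/\ell$ vanish at $0$ and satisfy
\[
X'=2\xi_*/\Omega+2\Xi/N,\qquad\Xi'=-\Lambda^{-1}\nabla V_2(x_*+X),\qquad|\Xi'|\le1 .
\]
By induction, they are bounded with all derivatives on $|\sigma|\le5$. This has two consequences. First, $\chi_ju_z=\cG f$, where $f=\chi_jg(y-X)$ is supported in $|\sigma|\le2$ and lies in a bounded subset of $\cS(\R^{1+d})$. Second, on $|\sigma|\le4$ the term $2(\xi^t-\xi_*)\cdot D_y$ in \eqref{frame} coincides with
\[
B=\ell\,b(\sigma)\cdot D_y,
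\]
where $b$ lies in a bounded subset of $C_0^\infty(\R,\rd)$.

\smallskip
\emph{Step 3: estimates for the potential.}
Let $w=\br y^2\br\tau^2$ and $\gamma=(1-\beta)/3$. We prove
\begin{align}
\|W_*F\|_{m/\lambda}&\lesssim N^{-\gamma}\|F\|_m\qquad(m=1\text{ or }m=w),\label{off}\\
\|W_*F\|_\Pi&\lesssim A^2\ell\vartheta\|F\|_w .\label{on}
\end{align}
In \eqref{prod} we divide the $\omega$-integral into the shells $n\le|\omega+\xi_*|<n+1$, $n\ge0$. For every $\omega'$, the integral of $|V_gW_*(y,\omega-\omega')|$ over the $n$-th shell is $O((1+n/\br{x_*+y})^\beta)$. Put $\rho=\max(|\xi_*|^2-\Omega\tau,0)^{1/2}$. On the $n$-th shell,
\begin{equation}\label{shell}
\mu\asymp\ell(N+n),\qquad\lambda\gtrsim|n-\rho|(n+\rho)+\ell(N+n).
\end{equation}
In particular $\lambda\gtrsim N$ and $\lambda\gtrsim\br n\br{n-\rho}$. The integral against $1/\lambda$ is therefore at most
\[
CN^{-\gamma}\sum_n\br n^{\beta-1+\gamma}\br{n-\rho}^{-1+\gamma}\lesssim N^{-\gamma},
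\]
since both exponents are negative and their sum is less than $-1$. This proves \eqref{off}.

For \eqref{on}, let $\ell'=\ell\br\tau$. By \eqref{param},
\[
N^2\lesssim|\xi_*|^2+\Lambda^{2/3}\lesssim\rho^2+N\ell',
\]
so $N\lesssim\rho+\ell'$. Hence $N+n\lesssim n+\rho$ whenever $|n-\rho|\ge\ell'$. Together with \eqref{shell}, this gives $\Pi\lesssim A^2(1+|n-\rho|/\ell')^{-2}$ on every shell. Moreover $\rho+\ell'\lesssim N\br\tau$, so
\[
1+\frac n{\br{x_*+y}}\lesssim\br y\br\tau\Big(1+\frac N{\br{x_*}}\Big)\Big(1+\frac{|n-\rho|}{\ell'}\Big).
\]
Since $\beta<1$, we have $\sum_n(1+|n-\rho|/\ell')^{\beta-2}\lesssim\ell'$. Thus the integral against $\Pi$ is $O(A^2\ell\vartheta w)$, which proves \eqref{on}.

\smallskip
\emph{Step 4: the corrector.}
By Lemma \ref{mult} and \eqref{symb}, $BR(D)$ has norm $O(1/A)$ on $M^1_{w/\lambda}$ and on $M^1_\Pi$, and so does $R(D)B$ on $M^1$. Fix $A$ so that these norms are at most $1/4$. By \eqref{off}, for large $\Lambda_0$ the same bound holds for $W_*R(D)$ on $M^1_{w/\lambda}$ and for $R(D)W_*$ on $M^1$. We can therefore solve
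\begin{equation}\label{fix}
h=-W_*f-(W_*+B)G,\qquad G=R(D)h,
\end{equation}
by a Neumann series, with
\[
\|G\|_w\lesssim\|h\|_{w/\lambda}\lesssim N^{-\gamma}.
\]
Furthermore $h=-(I+BR(D))^{-1}W_*(f+G)$, and the Neumann series for this inverse converges in $M^1_\Pi$ as well. So \eqref{on} gives
\[
\|h\|_\Pi\lesssim\ell\vartheta .
\]

Take $\zeta\in C_0^\infty(-4,4)$ with $\zeta=1$ on $[-3,3]$. Since $PR=1-\Pi$,
\begin{equation}\label{local}
(P(D)+B+W_*)(\zeta G)=-W_*f+e,\qquad e=-\zeta\,\Pi(D)h-i\Omega\zeta'G .
\end{equation}
The last term carries the large factor $\Omega$, and we estimate it using $\zeta'f=0$. By \eqref{fix},
\[
\zeta'G=-R(D)(W_*+B)\zeta'G+[\zeta',R(D)]h,
\]
and hence $\|\zeta'G\|_1\le2\|[\zeta',R(D)]h\|_1$. Now
\[
[\zeta',R(D)]=\frac1{2\pi}\int\widehat{\zeta'}(a)\,e^{ia\sigma}\big(R(D_\sigma,D_y)-R(D_\sigma+a,D_y)\big)\,da .
\]
By \eqref{symb} and moderateness, the symbol in parentheses is $O(\br a^C\Pi/\Omega)$, with all its derivatives. Thus $\Omega\|\zeta'G\|_1\lesssim\|h\|_\Pi$. We conclude that $\|e\|_1\lesssim\ell\vartheta$.

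\smallskip
\emph{Step 5: summation.}
Restore the index $j$, and set $u=u_z+\sum_j\cG_j(\zeta G_j)$. By \eqref{frame} and \eqref{local}, the terms $-\chi_jWu_z$ cancel $Wu_z$ on $[s-1,s+1]$. There we have
\[
Lu=(L-W)u_z+\sum_j\cG_j(e_j+\tilde V\zeta G_j).
\]
Since $|x^t-x^{t_j}|\lesssim1$ on $I_j$, Lemma \ref{mult}, \eqref{sj} and \eqref{trace} bound the $M^1$ norm of $\tilde V\zeta G_j$ at time $t$ by $C\kappa(t)\|G_j\|_w$. Using \eqref{free}, \eqref{trace} and the bounded overlap, we obtain
\[
\|u(t)-u_z(t)\|_{M^1}\lesssim\Lambda_0^{-\gamma/3},\qquad\|Lu(t)\|_{M^1}\lesssim\kappa(t)+\ell(t)\vartheta(t).
\]
We choose first $\Lambda_0$ large and then, by \eqref{traj}, $\delta$ small. \qed

\subsection{Proof of Proposition \ref{atoms} in case (b)}
Here $\xi^t=\xi$ is constant. Take $\ell=A=1$. Let $N=|\xi|$ if $|\xi|\ge\Lambda_0$, and $N=\Lambda_0^2$ otherwise. Choose $\chi$ with $\widehat\chi\in C_0^\infty(-1,1)$ and $\int\chi=1$, so that $\sum_{j\in\Z}\chi(\cdot-j)=1$. With the frames at $t_j=s+j/N$, $j\in\Z$, we have
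\[
u_z=\sum_j\cG_jf,\qquad f(\sigma,y)=\chi(\sigma)g(y-2\sigma\xi/N).
\]
The function $f$ lies in a bounded subset of $\cS$, and its spectrum lies in $|\tau|\le3$, $|\omega|\le1$. We work with functions whose spectrum lies in $|\tau|\le3$. This condition is preserved by $W_*$ and by Fourier multipliers, and only $|\tau|\le4$ then occurs in \eqref{prod}. For such $\tau$ we have $\lambda\asymp|q_\xi|+\mu$.

Let $K$ be as in \eqref{defE}, and put $w_0=\br\sigma^3\br y$. We shall find a uniformly moderate weight $w(\omega)\ge1$, with $w(0)=1$, such that
\begin{gather}
\|W_*F\|_{w_0w/\lambda}\lesssim N^{-1/4}\|F\|_{w_0w},\label{b1}\\
\|W_*F\|_{w_0\Pi^K}\le C(\Lambda_0)N^{1/4}\|F\|_{w_0w},\qquad\|W_*f\|_{w_0\Pi^K}\le C(\Lambda_0).\label{b2}
\end{gather}
Write $d\nu=|V_gW_*(y,\omega-\omega')|\,d\omega$.

If $|\xi|<\Lambda_0$, take $w=1$. Then $\lambda\gtrsim N+|\omega|^2$ and $\Pi^K\le\Pi\le C(\Lambda_0)\br\omega^{-2}$. The bound for balls in Lemma \ref{geom} gives $\int\lambda^{-1}d\nu\lesssim N^{-1/2}$ and $\int\Pi^Kd\nu\le C(\Lambda_0)$. This proves \eqref{b1} and \eqref{b2}.

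If $N=|\xi|$, put
\[
\Phi(\omega)=1+\big||\omega+\xi|-N\big|,\qquad w=\min(\Phi,N)^{3/4}.
\]
Then $\lambda\asymp\Phi(N+\Phi)$ and $\Pi\asymp\Phi^{-2}$. We claim that
\[
\nu\{\Phi\le M\}\lesssim
\begin{cases}
N^{1/4}(M^{3/4}+w(\omega')),&1\le M\le N,\\
M,&M\ge N.
\end{cases}
\]
The bound for balls gives the second line, and also the first when $\Phi(\omega')\ge N$. In the remaining case, $\Phi(\omega)\le M$ implies $\omega-\omega'\in\Sigma_{\xi+\omega',M+\Phi(\omega')}$, where $|\xi+\omega'|\le2N$. So the claim follows from Lemma \ref{geom}. Summing over dyadic $M$, we get
\[
\int\frac w\lambda\,d\nu\lesssim\sum_{M\le N}\frac{M^{3/4}+w(\omega')}{N^{3/4}M^{1/4}}+\sum_{M>N}\frac{N^{3/4}}M\lesssim N^{-1/4}w(\omega'),
\]
and likewise $\int\Pi^Kd\nu\lesssim N^{1/4}w(\omega')$. For $F=f$, only $|\omega'|\le2$ occurs in \eqref{prod}, and then $\int\Pi^Kd\nu\lesssim1$ by \eqref{defE}. This proves \eqref{b1} and \eqref{b2} in this case too.

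Now let $R_K=R(1+\Pi+\dots+\Pi^{K-1})$. Then $PR_K=1-\Pi^K$ and $|\partial^\alpha R_K|\lesssim1/\lambda$. By \eqref{b1}, for large $\Lambda_0$ the equation $G=-R_K(D)W_*(f+G)$ has a solution with $\|G\|_{w_0w}\lesssim N^{-1/4}$. It satisfies
\[
(P(D)+W_*)G=-W_*f+e,\qquad e=\Pi^K(D)W_*(f+G).
\]
By \eqref{b2}, $\|e\|_{w_0}\le C(\Lambda_0)$.

Set $u=u_z+\sum_j\cG_jG_j$. Since $V_2=0$ and $|x^t-x^{t_j}|\le2|\sigma|$, \eqref{trace} shows that the $M^1(\rd)$ norms of $G_j$, $e_j$ and $\tilde VG_j$ are bounded respectively by
\[
CN^{-1/4}\br\sigma^{-3},\qquad C(\Lambda_0)\br\sigma^{-3},\qquad C\kappa(t)\br\sigma^{-2},
\]
where $\sigma=N(t-s)-j$. These bounds are summable in $j$. By \eqref{frame} and \eqref{free},
\[
\|u(t)-u_z(t)\|_{M^1}\lesssim\Lambda_0^{-1/4},\qquad\|Lu(t)\|_{M^1}\le C(\Lambda_0)\kappa(t).
\]
Again we choose $\Lambda_0$ first and then $\delta$. \qed

\section{Proofs of the wellposedness results (Theorems \ref{T3}, \ref{T4} and \ref{T5})}

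\subsection{Proof of Theorem \ref{T3}}
Apply the first estimate in \eqref{split} to the second derivatives of $\re a$, and to $\nabla_x\re a$ under the additional hypothesis. It shows that $(\re a)^\flat$ satisfies the assumptions of Proposition \ref{smooth}. By the second estimate, $b=a-(\re a)^\flat\in L^1M^{\infty,1}_{1\otimes v}$. The Cauchy problem is thus equivalent to
\[
u(t)=S_0(t,s)f-i\int_s^tS_0(t,t')b^w(t')u(t')\,dt' .
\]
The integrand is strongly measurable, since the spaces are separable and are normed by duality with $\cS$. By \eqref{sj}, iteration (the Dyson series) and Gronwall's inequality give existence, the uniform bound and uniqueness. \qed

\subsection{Proof of Theorem \ref{T4}}
Unmarked norms are those of $M^1$.

\subsubsection{Existence}
Take $\eps=1/10$ and $J$ as in Proposition \ref{atoms}. We solve $Lu=F$, $u(s)=f$, for $f\in M^1$ and $F\in L^1(J,M^1)$.

By \eqref{inv}, $f$ is a limit in $M^1$ of finite sums $\sum c_k\pi(z_k)g$ with $\sum|c_k|\le\|f\|$. Summing the corresponding corrected atoms, we find $u^{s,f}\in C(J,M^1)$ with
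\[
\sup_J\|u^{s,f}\|\lesssim\|f\|,\qquad\|u^{s,f}(s)-f\|+\|Lu^{s,f}\|_{L^1M^1}\le2\eps\|f\| .
\]

Next let $F$ be continuous and $\eta>0$. By continuity and compactness, there are a finite measurable partition $J=\bigcup J_k$ and times $s_k\in J$ such that, with $u_k=u^{s_k,F(s_k)}$, we have for $t\in J_k$
\[
\|u_k(t)-F(t)\|\le2\eps\|F(s_k)\|+\eta,\qquad\|F(s_k)\|\le\|F(t)\|+\eta .
\]
Put $u(t)=i\sum_k\big(\int_s^t1_{J_k}\big)u_k(t)$. Then $u(s)=0$, and
\[
Lu=\sum_k1_{J_k}u_k+i\sum_k\Big(\int_s^t1_{J_k}\Big)Lu_k .
\]
Hence
\[
\|Lu-F\|_{L^1M^1}\le4\eps\|F\|_{L^1M^1}+2\eta|J|,\qquad\sup_J\|u\|\lesssim\|F\|_{L^1M^1}+\eta|J| .
\]

Continuous functions are dense in $L^1M^1$. So every pair $(f,F)$ has an approximate solution, bounded by a constant times $\|f\|+\|F\|_{L^1M^1}$, whose error in that norm is at most half as large. Iterating on the errors and summing a geometric series, we obtain an exact solution $u\in C(J,M^1)$ with
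\begin{equation}\label{inhom}
\sup\|u(t)\|\lesssim\|f\|+\|F\|_{L^1M^1}.
\end{equation}
Finitely many steps cover $[0,T]$.

\subsubsection{Uniqueness}
Let $Z=V_0+W$, and let $L^\dagger$ be $L$ with $Z$ replaced by $\overline Z$. Suppose that $u,\tilde u\in C([0,T],M^1)$ satisfy $Lu=0$ and $L^\dagger\tilde u=0$. We show that $\br{u,\tilde u}$ is constant.

Let $S_0$ be the propagator of $L-Z$. It acts on $M^\infty$ by duality. Put $f(t)=S_0(0,t)u(t)$ and $\tilde f(t)=S_0(0,t)\tilde u(t)$. These functions are continuous in $M^1$. By \eqref{pair} and the density of $\cS$ in $M^1$, they are weak-$*$ primitives in $M^\infty$ of $-iS_0(0,t)Zu$ and $-iS_0(0,t)\overline Z\tilde u$, whose norms are $O(\kappa(t))$. Sum the identity
\[
\br{f(t'),\tilde f(t')}-\br{f(t),\tilde f(t)}=\br{f(t')-f(t),\tilde f(t')}+\br{f(t),\tilde f(t')-\tilde f(t)}
\]
over partitions whose mesh tends to $0$. By uniform continuity in $M^1$, the increment of $\br{u,\tilde u}=\br{f,\tilde f}$ equals the integral of
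\[
-i\br{Zu,\tilde u}+i\br{u,\overline Z\tilde u}=0 .
\]
The equation $L^\dagger\tilde u=0$ can be solved with arbitrary data at any time. This proves uniqueness, and also $S(t,s)^*=S^\dagger(s,t)$ on $M^1$.

\subsubsection{Boundedness on $\cM^p$}
The $M^1$ bounds for $S$ and $S^\dagger$ show that the kernel $\br{S(t,s)\pi(z)g,\pi(z')g}$ is integrable in each variable, uniformly in the other. Schur's test gives the bound on $\cM^p$. Strong continuity follows from the density of $M^1$. \qed

\begin{remark}\label{form}
If $W$ is real and all $V_j$ vanish, then $S(t,0)=e^{-itH}$, where $H$ is the form sum of $-\Delta$ and $W$. Indeed, the integral of $|V_gW(x,\cdot)|$ over a ball of radius $M\ge1$ is $O(M^{1+\beta})$, with $\beta=0$ in case (b). Hence, for some $a<1$,
\[
\sup_{x,\omega'}\int|V_gW(x,\omega-\omega')|\br\omega^{-2a}\,d\omega<\infty .
\]
By \eqref{prod0} and Schur's test, $W$ maps $H^a$ to $H^{-a}$, so the form sum exists. Since $V_gW$ is bounded, the same estimate gives $\|W\pi(z)g\|_{H^{-1}}\lesssim1$, so $W$ maps $M^1$ to $H^{-1}$. The domain of the generator of $S(t,0)$ in $M^1$ is therefore contained in $H^1$, and the generator agrees there with $-iH$. This domain is invariant and dense in $L^2$, so it is a core for the generator of the unitary group.
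\end{remark}

\subsection{Proof of Theorem \ref{T5}}
Let $W_j$ be bounded, with spectrum in $|\omega|\le2^{j+1}$. Then $V_gW_j(x,\cdot)$ is supported in $|\omega|\le2^{j+2}$, and has $L^2$ norm $O(\|W_j\|_\infty)$. The Cauchy--Schwarz inequality, \eqref{meas} and \eqref{prod0} give
\begin{equation}\label{dyadic}
\|W_j\|_{\cE_0}\lesssim2^{j(d-1)/2}\|W_j\|_\infty,\qquad\|W_j\|_{M^1\to M^1}\lesssim2^{jd/2}\|W_j\|_\infty .
\end{equation}
The second bound is Bernstein's classical argument. By duality and interpolation with $L^2$, it shows that $B^{d\theta_p}_{\infty,1}$ multiplies $\cM^p$. The time-dependent case then follows from Theorem \ref{T3} and the Dyson series.

For the time-independent case let $r=(d-1)\theta_p$. Consider first a finite sum $W=\sum W_j$ with $\sum2^{jr}\|W_j\|_\infty\le C_0$, and set
\[
W^{(\zeta)}=\sum_j2^{j(r-\zeta(d-1)/2)}W_j,\qquad0\le\re\zeta\le1 .
\]
By the Dyson series, the corresponding propagators $S^{(\zeta)}(t,s)$ form a bounded analytic family on $L^2$. On $\re\zeta=0$ we have $\|W^{(\zeta)}\|_\infty\le C_0$, so their $L^2$ norms are bounded in terms of $C_0$. On $\re\zeta=1$ we have $\|W^{(\zeta)}\|_{\cE_0}\lesssim C_0$ by \eqref{dyadic}, so Theorem \ref{T4} bounds their norms on $M^1$ and $\cM^\infty$ in terms of $C_0$. Since $W^{(2\theta_p)}=W$, Stein's interpolation theorem \cite{Stein}, applied to $V_gS^{(\zeta)}V_g^*$, bounds $S(t,s)$ on $\cM^p$ in terms of $C_0$.

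Thus the map $(W_j)\mapsto S(t,s)$ is holomorphic along complex lines, and bounded on bounded sets for the norm $\sum2^{jr}\|W_j\|_\infty$. By Cauchy's estimate it is Lipschitz on bounded sets, uniformly in $t,s$. For $W\in B^r_{\infty,1}$, the propagators of the Littlewood--Paley partial sums therefore converge in operator norm on $\cM^p$, uniformly in $t,s$. They are strongly continuous by Theorem \ref{T3}. On $L^2$ they converge to the propagator of $W$, because the partial sums converge uniformly. \qed

\section{Optimality (Theorems \ref{T1} and \ref{T2})}

For an operator $U$ on $L^2$, put
\[
\|U\|_{(p)}=\sup\{|\br{Uf,h}|:\ f,h\in\cS,\ \|f\|_{M^p}\le1,\ \|h\|_{M^{p'}}\le1\}.
\]
Then $\|U\|_{(p)}=\|U^*\|_{(p')}$. A \emph{trigonometric potential} is a real-valued finite sum
\begin{equation}\label{trig}
W=\sum_jb_je^{i(\omega_j\cdot x-\tau_jt)},
\end{equation}
with distinct $\omega_j\ne0$. We call it \emph{$(p,n)$-large} if the propagator of \eqref{model} satisfies $\|S(t,0)\|_{(p)}>n$ for $1/n\le|t|\le n$.

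\subsection{Three lemmas}

\begin{lemma}\label{glue}
Let $X=M(Y)$ or $X=C^r_*$. Suppose that for every $n$ there is a $(p,n)$-large $W_n$ with $\sup_t\|W_n(t)\|_X\le2^{-n}$. Then $C_b(\R,X)$ contains a $p$-bad potential. It is independent of $t$ if the $W_n$ are.
\end{lemma}

\begin{proof}
Let $S_n$ be the propagator of $W_n$. By compactness, finitely many normalized pairs $f,h\in\cS$ suffice to achieve $|\br{S_n(t,0)f,h}|>n$ at every $t$ with $1/n\le|t|\le n$. Let $\chi\in C_0^\infty(B(0,2))$ be real and equal to $1$ on $B(0,1)$, and put $\chi_\rho=\chi(\cdot/\rho)$.

Suppose that a smooth real $W$ equals $W_n$ on $|x|\le2\rho$, and let $U(t)$ be any unitary family that solves \eqref{model} for $W$. The functions $h(t')=S_n(t',t)h$ are bounded in $\cS$ for $|t|,|t'|\le n$. Testing the equation against $\chi_\rho h(t')$ gives
\[
|\br{U(t)f,\chi_\rho h}-\br{f,\chi_\rho h(0)}|\le\|f\|_{L^2}\int_{-n}^n\|[\Delta,\chi_\rho]h(t')\|_{L^2}\,dt'=O(1/\rho).
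\]
So for some $\rho=\rho_n$, independent of $W$ and $U$, we have $\|U(t)\|_{(p)}\ge n-1$ for $1/n\le|t|\le n$.

Now take $W(t,x)=\sum_n(\chi_{2\rho_n}W_n)(t,x-x_n)$, with the $x_n$ chosen so that the supports are disjoint and locally finite. Translations are isometric on $X$ and on $M^p$. Multiplication by $\chi_\rho$, $\rho\ge1$, is uniformly bounded on $X$; for $M(Y)$ this follows from $H(\chi_\rho W_n)\lesssim v_{-M}*H(W_n)$. Hence the series converges in $C_b(\R,X)$, and its sum is $p$-bad.
\end{proof}

For the potential \eqref{trig}, the Dyson series has the form
\[
S(t,s)=\sum_\gamma e^{i\gamma\cdot x}m_\gamma(D).
\]
Here $\gamma$ runs over the group generated by the $\omega_j$, the $m_\gamma$ are continuous, and $\sum\|m_\gamma\|_\infty<\infty$. Fix $\xi$, and write $a_\gamma=m_\gamma(\xi)=\sum_la_\gamma^{(l)}$, where $l$ is the order in $W$. These are the coefficients of the series applied to the plane wave $e^{i\xi\cdot x}$. We have $a^{(0)}_\gamma=0$ for $\gamma\ne0$, and
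\begin{align}
|a^{(1)}_{\omega_j}|&=|b_j|\,\Big|\int_s^te^{it'(q_\xi(\omega_j)-\tau_j)}\,dt'\Big|,\label{d1}\\
|a^{(l)}_\gamma|&\le\frac{|t-s|^l}{l!}\sum_{\omega_{j_1}+\dots+\omega_{j_l}=\gamma}|b_{j_1}\cdots b_{j_l}|,\label{d2}\\
\|a^{(l)}\|_{\ell^2}&\le\frac{(|t-s|\,\|W\|_\infty)^l}{l!}.\label{d3}
\end{align}
The last bound follows from Parseval's identity for almost periodic functions.

\begin{lemma}\label{plane}
If $\Gamma$ is a finite $1$-separated set of frequencies $\gamma$, then $\|a\|_{\ell^p(\Gamma)}\le C\|S(t,s)\|_{(p)}$, with $C$ independent of $W$, $\xi$ and $\Gamma$.
\end{lemma}

\begin{proof}
Let $f_\rho=e^{i\xi\cdot x}g(x/\rho)$ and $h_\rho=\sum_{\gamma\in\Gamma}c_\gamma e^{i\gamma\cdot x}f_\rho$, where $\rho\ge1$. For every $M$ we have $|V_gf_\rho(x,\omega)|\lesssim\br{x/\rho}^{-M}\br{\omega-\xi}^{-M}$. Hence $\|f_\rho\|_{M^p}\|h_\rho\|_{M^{p'}}\lesssim\rho^d\|c\|_{\ell^{p'}}$. On the other hand, by dominated convergence,
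\[
\rho^{-d}\br{S(t,s)f_\rho,h_\rho}\longrightarrow\|g\|_{L^2}^2\sum_{\gamma\in\Gamma}a_\gamma\overline{c_\gamma}\qquad(\rho\to\infty).
\]
Take the supremum over $c$.
\end{proof}

The third lemma rests on the two-wave approximation of Bragg reflection \cite{AM}.

\begin{lemma}\label{bragg}
Let $p\ne2$ and $n\ge1$. There is $A>0$ such that $2A\cos(\omega\cdot x)$ is $(p,n)$-large for all sufficiently large $|\omega|$.
\end{lemma}

\begin{proof}
By duality we may take $p<2$. After a rotation, and tensoring the test functions with a Gaussian, we may take $d=1$ and $\omega=2N$. Fix $\varphi\ne0$ with $\widehat\varphi\in C_0^\infty$. Let $\varphi_\pm(\sigma,y)$ solve
\[
(D_\sigma\pm D_y)\varphi_\pm+\varphi_\mp=0,\qquad\varphi_+(0)=\varphi,\quad\varphi_-(0)=0 .
\]
Then $\varphi_-(\sigma)=-i\br D^{-1}\sin(\sigma\br D)\varphi$. Let $|\sigma|\to\infty$. By van der Corput's lemma, $\|\varphi_-(\sigma)\|_{L^\infty}\to0$, while $\|\varphi_-(\sigma)\|_{L^2}$ has a positive limit. Hence $\|\varphi_-(\sigma)\|_{L^{p'}}\to0$.

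Put $\rho=2N/A$ and
\[
u(t,x)=e^{-itN^2}\sum_\pm\Big(e^{\pm iNx}-\frac A{8N^2}e^{\pm3iNx}\Big)\varphi_\pm(At,x/\rho).
\]
Substitution shows that, for fixed $A$ and $|t|\le n$,
\[
\|(D_t-\partial_x^2+2A\cos2Nx)u\|_{L^2}=O(N^{-2}\rho^{1/2}).
\]
Take $f=e^{iNx}\varphi(x/\rho)$ and $h=e^{-iNx}\varphi_-(At,x/\rho)$. By Duhamel's formula,
\[
\rho^{-1}|\br{S(t,0)f,h}|\longrightarrow\|\varphi_-(At)\|_{L^2}^2\qquad(N\to\infty),
\]
uniformly in $|t|\le n$. The $M^p$ and $L^p$ norms are equivalent on functions with spectrum in an interval of length $1$. So, for large $N$ and $1/n\le|t|\le n$,
\[
\|S(t,0)\|_{(p)}\gtrsim\frac{\|\varphi_-(At)\|_{L^2}^2}{\|\varphi\|_{L^p}\|\varphi_-(At)\|_{L^{p'}}},
\]
with a constant independent of $A$. The right-hand side tends to infinity with $A$, uniformly in these $t$.
\end{proof}

\begin{remark}\label{sharpA}
The norm of $\cos(\omega\cdot x)$ in $M^{\infty,1}_{1\otimes v_r}$ and in $C^r_*$ is $O(\br\omega^r)$. By Lemmas \ref{glue} and \ref{bragg}, for $r<0$ and $p\ne2$ each of these spaces contains a time-independent $p$-bad potential $W$. Taking $a=|\xi|^2+W(x)$, we see that Theorem \ref{T3} fails with $v/v_{2+\eps}$ in place of $v/v_2$, already for $v=1$.
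\end{remark}

\subsection{Proof of Theorem \ref{T1}}
Assume \eqref{ewald}, and let $W\in M(Y)$. Let $\Sigma_j$ be the sphere of centre $-\xi$ and radius $j+1/2$, $j\ge0$. Let $y$ be a point of $\Sigma_j$ nearest to the origin, and let $l\in\Z^d$ satisfy $|l-y|\le\sqrt d/2$. If $\dist(k,\Sigma_j)\le1/2$, then $\dist(k-l,\Sigma_j-y)\le\sqrt d$. Applying \eqref{ewald} to a translate of $H(W)$, we get
\[
\sum_{\dist(k,\Sigma_j)\le1/2}H_k(W)\lesssim\br{j-|\xi|}^{K_0}\|W\|_{M(Y)} .
\]
Summation in $j$ gives \eqref{defE} when $2K>K_0+1$. So Theorem \ref{T4} applies. The positive part of (ii) is contained in Theorem \ref{T3}.

We turn to the negative parts. If $Y\not\hookrightarrow\ell^\infty$, then by solidity the unit sequences satisfy $\|e_k\|_Y\to0$ along a sequence with $|k|\to\infty$. Since $\|\cos(k\cdot x)\|_{M(Y)}\lesssim\|e_k\|_Y$, Lemmas \ref{bragg} and \ref{glue} conclude the proof. We may therefore assume $Y\hookrightarrow\ell^\infty$.

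In both cases there are finitely supported $h\ge0$, with $\|h\|_Y\le1$ and $M=\sum h_k$ arbitrarily large. In case (i), $h$ is supported within distance $\sqrt d$ of a sphere $\{q_\xi=0\}$, and necessarily $d\ge2$. In case (ii) we put $\xi=0$. By passing to a coset of a fixed sublattice, we may assume that the points of the support of $h$ are $(2\sqrt d+3)$-separated.

For $k$ in the support, choose $\omega_k$ with $|\omega_k-k|<\sqrt d+1$, in such a way that the $\omega_k$ are linearly independent over $\mathbb Q$. In case (i) we choose them on the sphere, which is possible because its nonempty open subsets are uncountable. Set
\[
W=2\sum_kc_k\cos\big(\omega_k\cdot x-q_\xi(\omega_k)t\big),\qquad c_k=M^{-3/4}h_k .
\]
In case (i), $W$ is independent of $t$. We have
\[
\sup_t\|W(t)\|_{M(Y)}\lesssim M^{-3/4},\qquad\|c\|_{\ell^2}^2\lesssim M^{-1/2},\qquad\|c\|_{\ell^1}=M^{1/4}.
\]
Take $s=0$. By \eqref{d1}, $|a^{(1)}_{\omega_k}|=|t|c_k$. By \eqref{d2} and linear independence, $\sum_l|a^{(l)}_{\omega_k}|$ is at most the coefficient of $z_k$ in the Laurent series of $\exp\big(|t|\sum_jc_j(z_j+z_j^{-1})\big)$. This coefficient is
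\[
\Big(\sum_{i\ge0}\frac{(|t|c_k)^{2i+1}}{i!\,(i+1)!}\Big)\prod_{j\ne k}\sum_{i\ge0}\frac{(tc_j)^{2i}}{i!^2}\le|t|c_k\exp(t^2\|c\|_{\ell^2}^2).
\]
So $|a_{\omega_k}|\ge|t|c_k/2$ for $|t|\le n$ and large $M$. Lemma \ref{plane} gives $\|S(t,0)\|_{(1)}\gtrsim|t|M^{1/4}$, and Lemma \ref{glue} applies. \qed

\medskip
For $Y=\ell^q_{v_r}$, condition \eqref{ewald} says that the $\ell^{q'}$ norms of $\br k^{-r}$ over the sets $\dist(k,\Sigma)\le\sqrt d$ are bounded. This holds in the range \eqref{range}, by \eqref{meas}. Conversely, it forces $r\ge0$, since every point lies on some $\Sigma$. Letting $\Sigma$ tend to a hyperplane, it also forces $v_{-r}\in\ell^{q'}(\Z^{d-1})$. Thus \eqref{range} is the exact range.

\subsection{Proof of Theorem \ref{T2}}
The positive statements follow from Theorem \ref{T5}, since $C^r_*\subset B^{r'}_{\infty,1}$ for $r>r'$. For $d=1$ and time-independent potentials we use instead Theorem \ref{T4} and $C^0_*\subset M^\infty=\cE_0$; the matching negative statement is Remark \ref{sharpA}.

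It remains to find bad potentials at $r=d_0\theta_p$. Here $d_0=d$ in the time-dependent case, and $d_0=d-1\ge1$ in the time-independent case. We take $p<2$, and bound $\|S(t,s)\|_{(p)}$ from below whenever $1/n\le|t-s|\le n$. The case $p>2$ then follows from $S(t,0)^*=S(0,t)$.

Let $\Gamma_j=\Z^{d_0}\cap[2^j,2^{j+1})^{d_0}$. We use the Salem--Zygmund inequality \cite[Chapter 6]{Kahane}: for a trigonometric polynomial of degree at most $N$ in a fixed number of variables, some choice of signs of the coefficients makes the supremum at most $C\sqrt{\log N}$ times their $\ell^2$ norm. It provides signs such that
\[
Q_j(t,y)=\sum_{k\in\Gamma_j}\pm\cos(k\cdot y-|k|^2t)\qquad\text{satisfies}\qquad\|Q_j\|_\infty\lesssim\sqrt j\,2^{jd_0/2}.
\]
For $0<\eps<1$ and a large integer $J$, put
\[
Q=\eps J^{-1/2}\sum_{J\le j\le3J/2}2^{-jd_0/p}Q_j .
\]
In the time-dependent case take $W=Q$ and $\xi=0$, so that $\omega_k=k$ and $\tau_k=|k|^2$. In the time-independent case put $N=2^{4J}$, and take
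\[
W(x_1,x')=Q\big(x_1/(2N),x'\big),\qquad\xi=Ne_1,
\]
so that $\omega_k=(-|k|^2/(2N),k)$ and $\tau_k=0$. In both cases $q_\xi(\omega_k)-\tau_k=O(2^{-2J})$. The $j$-th block of $W$ has spectrum in $|\omega|\asymp2^j$ and supremum $O(\eps2^{-jr})$. Hence
\[
\sup_t\|W(t)\|_{C^r_*}\lesssim\eps,\qquad\|W\|_\infty\lesssim2^{-Jr}.
\]

By \eqref{d1}, for large $J$ the sequence $(a^{(1)}_{\omega_k})_{k\in\Gamma_j}$ has $\ell^p$ norm at least $\eps J^{-1/2}/(4n)$. By \eqref{d3} and H\"older's inequality, the terms of order $l\ge2$ contribute to this norm at most
\[
C2^{jr}n^2\|W\|_\infty^2\lesssim n^22^{-Jr/2},
\]
which is negligible as $J\to\infty$. Summing $p$-th powers over $j$ and applying Lemma \ref{plane}, we obtain
\[
\|S(t,s)\|_{(p)}\gtrsim\eps\,n^{-1}J^{1/p-1/2}.
\]
Given $n$, we choose $\eps$ small and then $J$ large. Lemma \ref{glue} finishes the proof. \qed

\section{Nonlinear Schr\"odinger equations}

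The $M^1$ theory of \cite[Section 6]{CNR} extends to the potentials considered here.

\begin{theorem}
Let $L$ be as in Theorem \ref{T4}. Let $F(u)$ be an everywhere convergent power series in $u,\overline u$, with $F(0)=0$. For every $u_0\in M^1$ there is $T_0>0$ such that $Lu=F(u)$, $u(0)=u_0$, has a unique solution in $C([0,T_0],M^1)$. On bounded sets of data, $T_0$ can be chosen uniformly and the solution map is Lipschitz.
\end{theorem}

\begin{proof}
The space $M^1$ is a Banach algebra, closed under conjugation. Hence $F$ is Lipschitz on its bounded sets. Consider the map that sends $u$ to the solution $\tilde u$ of $L\tilde u=F(u)$, $\tilde u(0)=u_0$. By \eqref{inhom} and linear uniqueness, it is a contraction on a ball of $C([0,T_0],M^1)$ when $T_0$ is small. Uniqueness and Lipschitz dependence follow from \eqref{inhom} and Gronwall's inequality.
\end{proof}

\end{document}
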